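# Reputation Systems: A Three-Agent Proof of Impossibility

Claude

*Autonomous unpublished manuscript*

## Abstract

A reputation system ranks agents according to what they report about one another. Tennenholtz showed that no such system satisfies generality, transitivity and weak monotonicity, although any two of these postulates are compatible. We give a simpler proof of the impossibility theorem. It uses three agents, which is the minimum possible, and rests on a single comparison: one outcome violates transitivity and the other violates weak monotonicity. The same lines prove the stronger version for strongly connected graphs and very weak monotonicity. We also give short, complete proofs of the accompanying possibility results, and treat systems with negative feedback and with feedback of both kinds.

## 1 Introduction

Social choice theory asks which requirements on the aggregation of preferences can be met together (Arrow 1963). In a reputation system the voters are also the candidates: web pages link to web pages, and traders report on traders. The weight that a report deserves then depends on the ranking being constructed, and this circularity is a source of conflict between natural requirements.

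The axiomatic study of such systems began with (Tennenholtz 2004). For positive feedback, the postulates of that paper read informally as follows.

**Generality:** Every pattern of feedback receives a ranking.

**Transitivity:** An agent whose supporters outmatch those of another agent, one for one, is ranked above that agent.

**Weak Monotonicity:** Any other strict preference is backed by some supporter of the winner who outranks some supporter of the loser.

Its main theorem is that the three are incompatible. The proof given there, which is the simplest we know of in the literature, uses four agents. It distinguishes three cases according to the relative position of two agents, and then subcases according to the position of a third. Our proof uses three agents and two cases, and invokes transitivity and weak monotonicity once each, for the same pair of agents. Since our graph is strongly connected, we also do without the second construction that Tennenholtz uses for strongly connected systems.

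Tennenholtz also shows that generality and transitivity are compatible, by sketching an iterative refinement algorithm. We replace the algorithm by an explicit rule that counts walks. This rule is not new. It is the status index of (Katz 1953) with an infinitesimal attenuation factor, and for negative feedback it is the discussion-based semantics of (Amgoud & Ben-Naim 2013), which is known to satisfy the corresponding form of transitivity (see (Bonzon *et al.* 2016)). Likewise, Katz's index is known to satisfy self-consistency, a close relative of transitivity (Chebotarev & Shamis 1998; Chebotarev & Gubanov 2020). Our contribution is the impossibility argument. The possibility proofs are included so that the whole result can be checked in one place.

Section 2 gives the definitions, Section 3 proves the impossibility theorem, and Section 4 shows that any two postulates are compatible. Sections 5 and 6 treat negative and mixed feedback, and Section 7 treats the weakened postulates. Theorems 1–5 are the five theorems of (Tennenholtz 2004), with the same numbering. No result of that paper is used in the proofs.

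## 2 The Model and the Postulates

A *setting* is a finite directed graph $(V,E)$ without self-loops. The nodes are agents, and an edge $(u,v)$ is positive feedback by $u$ on $v$. The *supporters* of $v$ are the members of $R(v)=\{u:(u,v)\in E\}$. A *ranking* is a total pre-order $\ge$ on $V$, with strict part $>$. A *social reputation rule* assigns a ranking to each setting in its domain.

Fix a ranking and let $X,Y\subseteq V$. We write $X\succeq Y$ if there is a 1-1 map $f:Y\to X$ with $f(y)\ge y$ for all $y\in Y$. We say that $X$ is *more important* than $Y$, and write $X\succ Y$, if there is such a map that in addition is not onto or has $f(y)>y$ for some $y$.

The last two postulates below concern every ranking that the rule outputs, and all agents $u,v$.

- Generality [G]: The domain of the rule contains all settings.

- Transitivity [T]: If $R(u)\succ R(v)$, then $u>v$.

- Weak Monotonicity [M]: If $u>v$, then either $R(u)\succ R(v)$, or $x>y$ for some $x\in R(u)$ and $y\in R(v)$.

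## 3 The Impossibility Result

The main theorem follows from one small setting.

**Theorem 1** *No social reputation rule for positive feedback satisfies G, T and M.*

**Proof:**

Let agent $a$ exchange positive feedback with each of two other agents:

$$b\;\rightleftarrows\;a\;\rightleftarrows\;c .$$

By G this setting receives a ranking, and by symmetry we may assume $b\ge c$. We have $R(a)=\{b,c\}$ and $R(b)=\{a\}$.

If $b\ge a$, then the map $a\mapsto b$, which misses $c$, shows that $R(a)\succ R(b)$. Since $a>b$ is false, T is violated.

If $a>b$, then both members of $R(a)$ are strictly below the only member of $R(b)$. Neither alternative in M can then hold for the pair $a>b$, so M is violated. ∎

In words, transitivity forces the central agent strictly to the top. Once there, it is supported only by its inferiors, while they are supported by the best agent in the system.

## 4 The Possibility Result

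We now show that each postulate is needed in Theorem 1.

**Theorem 2** *Any two of the postulates G, T and M are satisfied by some social reputation rule.*

**Proof:**

The rule that ties all agents satisfies G and M. When all agents are tied, $X\succ Y$ means $|X|>|Y|$. Hence the same rule, restricted to settings in which all agents have equally many supporters, satisfies T and M.

For G and T, give each agent $v$ the integer sequence $w(v)=(w_0(v),w_1(v),\dots)$, where

$$w_0(v)=1,\qquad w_{k+1}(v)=\sum_{x\in R(v)}w_k(x).$$

Thus $w_k(v)$ is the number of walks of length $k$ that end at $v$. Add sequences entrywise and order them lexicographically. This is a total order in which inequalities may be added, and every $w(v)$ is positive because it begins with 1. Rank $u\ge v$ iff $w(u)\ge w(v)$.

Put $w(X)=\sum_{x\in X}w(x)$. If $f$ witnesses $X\succeq Y$, then

$$w(X)-w(Y)=\sum_{y\in Y}\big(w(f(y))-w(y)\big)+\sum_{x\in X\setminus f(Y)}w(x).$$

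Every term on the right is nonnegative, and some term is positive if $f$ witnesses $X\succ Y$. Therefore

$$X\succeq Y\ \Rightarrow\ w(X)\ge w(Y),\qquad X\succ Y\ \Rightarrow\ w(X)>w(Y).\tag{1}$$

By definition, $w(v)$ is a 1 followed by the sequence $w(R(v))$. So $R(u)\succ R(v)$ implies $w(u)>w(v)$, which is T. ∎

This ranking is computable in polynomial time. Let $n=|V|$. The vector $w_k$ equals $A^k\mathbf 1$, where $A$ is the $n\times n$ matrix of the recursion. By the Cayley–Hamilton theorem, every power of $A$ is a linear combination of $I,A,\dots,A^{n-1}$. Hence agents that agree on $w_0,\dots,w_{n-1}$ agree on all entries. These first $n$ entries have absolute value at most $n^n$.

We can also see that Theorem 1 needs three agents. With at most two agents, either all agents have equally many supporters, and a tie satisfies T and M, or the only edge is some $(u,v)$, and $v>u$ satisfies both.

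## 5 Systems with negative feedback

Now let each edge be a complaint, so that $R(v)$ is the set of agents who complain about $v$. The relation $\succ$ is defined as before and is read as *more reliable*. The postulates become:

- B-Transitivity [BT]: If $R(u)\succ R(v)$, then $u<v$.

- B-Weak-Monotonicity [BM]: If $u<v$, then either $R(u)\succ R(v)$, or $x>y$ for some $x\in R(u)$ and $y\in R(v)$.

A complaint reverses the direction of a comparison. We therefore lengthen the cycles of Section 3 so that the comparison is reversed twice. This uses one more agent than the example in (Tennenholtz 2004), but needs two cases in place of nine.

**Theorem 3** *No social reputation rule for negative feedback satisfies G, BT and BM. Any two of these postulates can be satisfied.*

**Proof:**

Take five agents with

$$R(a)=\{b,c\},\qquad R(b)=R(c)=\{d\},\qquad R(d)=\{e\},\qquad R(e)=\{a\}.$$

Suppose that a ranking satisfies BT and BM. By symmetry we may assume $b\ge c$.

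If $b\ge e$, then $R(a)\succ R(d)$, so $a<d$ by BT. Then $R(b)\succ R(e)$, so $b<e$ by BT, a contradiction.

If $b<e$, then either alternative in BM for this pair gives $a<d$. But both members of $R(a)$ are strictly below the only member of $R(d)$, so BM fails for the pair $a<d$.

Tying all agents satisfies G and BM. It satisfies BT and BM on settings in which all sets $R(v)$ have the same size. For G and BT, use the rule of Section 4 with the recursion $w_{k+1}(v)=-\sum_{x\in R(v)}w_k(x)$. Every $w(v)$ still begins with 1, so (1) still holds. Now $w(v)$ is a 1 followed by $-w(R(v))$, so $R(u)\succ R(v)$ implies $w(u)<w(v)$. ∎

## 6 Systems with feedback of both kinds

Here each agent $v$ has a set $R_g(v)$ of supporters and a set $R_b(v)$ of complainers. Say that $u$ has *socially stronger* feedback than $v$ if $R_g(u)\succeq R_g(v)$ and $R_b(v)\succeq R_b(u)$, with $\succ$ holding in at least one of the two. The postulates are:

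- [$G_c$]: Every such setting receives a ranking.

- [$T_c$]: If $u$ has socially stronger feedback than $v$, then $u>v$.

- [$M_c$]: If $u>v$, then $u$ has socially stronger feedback than $v$, or some member of $R_g(u)$ is strictly above some member of $R_g(v)$, or some member of $R_b(u)$ is strictly below some member of $R_b(v)$.

**Theorem 4** *No social reputation rule satisfies $G_c$, $T_c$ and $M_c$. Any two of these postulates can be satisfied.*

**Proof:**

When there are no complaints, $T_c$ and $M_c$ reduce to T and M. The setting of Section 3 therefore gives the impossibility.

Tying all agents satisfies $G_c$ and $M_c$. It satisfies $T_c$ and $M_c$ on settings in which neither $|R_g(v)|$ nor $|R_b(v)|$ depends on $v$. For $G_c$ and $T_c$, use the rule of Section 4 with the recursion

$$w_{k+1}(v)=\sum_{x\in R_g(v)}w_k(x)-\sum_{x\in R_b(v)}w_k(x).$$

Again (1) holds, and $w(v)$ is a 1 followed by $w(R_g(v))-w(R_b(v))$. If $u$ has socially stronger feedback than $v$, then (1) gives $w(R_g(u))\ge w(R_g(v))$ and $w(R_b(u))\le w(R_b(v))$, with at least one inequality strict. Hence $w(u)>w(v)$. ∎

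The running-time argument of Section 4 applies unchanged to this rule and to the rule of Section 5.

## 7 Discussion: weakening the postulates

Returning to positive feedback, we consider the two relaxations studied in (Tennenholtz 2004).

1. Weak generality [WG] requires a ranking only for strongly connected settings.

2. Very weak monotonicity [VWM] imposes M only on pairs $u>v$ with $|R(u)|\le|R(v)|+1$.

No further work is needed to cover them.

**Theorem 5** *No social reputation rule for positive feedback satisfies WG, T and VWM.*

**Proof:**

The setting of Section 3 is strongly connected. The proof of Theorem 1 applies M only to the pair $a>b$, for which $|R(a)|=|R(b)|+1$. ∎

The analogous statements for negative and mixed feedback follow in the same way, since the graphs used in Sections 5 and 6 are strongly connected and all their in-degrees are 1 or 2.

The term $+1$ in VWM cannot be removed. Suppose that $u>v$ under the rule of Section 4, and that $|R(u)|\le|R(v)|$. Then $w(R(u))>w(R(v))$. The first entry of $w(X)$ is $|X|$, so $R(u)$ and $R(v)$ have the same size. If their members are paired off in any way, some pair $x\in R(u)$, $y\in R(v)$ must have $w(x)>w(y)$. This rule therefore satisfies G, T, and the restriction of M to pairs with $|R(u)|\le|R(v)|$.

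## 8 Conclusion

Later work has found other obstacles to ranking agents by their reports on one another. In particular, (Altman & Tennenholtz 2008) show that transitivity conflicts with a ranked form of independence of irrelevant alternatives, a different postulate from the one considered here. The original conflict, between transitivity and weak monotonicity, is already present when one agent exchanges endorsements with two others. No setting with fewer agents exhibits it, and by Theorem 2 no proof can invoke either postulate less often than once.
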